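# Unfitted Taylor–Hood elements need no stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Taylor–Hood elements restricted to a domain that cuts the mesh arbitrarily are uniformly inf-sup stable on the physical domain itself. No ghost penalty is added, no cells are merged, and no pressure unknown is removed. The result holds in every dimension and degree, on shape-regular meshes of simplices or parallelotopes. For domains given by a piecewise linear level set, it holds even when the velocities are required to vanish exactly on the unfitted boundary. This yields a conforming unfitted Stokes method with no penalty parameters, which converges at optimal order on curved domains. In a Bernstein basis, diagonal scaling makes its condition number independent of the cuts. We also prove viscosity-independent stability for two fluids, and show that the no-slip result fails for discontinuous pressures.

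## 1. Introduction

Let a domain $\Omega$ cut a background mesh in an arbitrary way, and restrict a stable Stokes pair to $\Omega$. Is the restricted pair stable, uniformly in the cuts?

### Previous results

Guzmán and Olshanskii [10], extending Kirchhart, Gross and Reusken [13], proved a uniform inf-sup condition for many pairs on the union of the cells lying *entirely inside* $\Omega$. The pressure on cut cells is then controlled by a ghost penalty, as in [6, 11].

Other stability proofs also modify the method on cut cells. They use aggregation [1], extrapolation from neighbouring cells [8], residual and ghost penalties [7], or skeleton and ghost penalties [5]. The two-dimensional divergence-free method of [18] imposes the divergence constraint on whole cells. It uses a velocity ghost penalty and a stabilized multiplier, and recovers an accurate pressure by post-processing.

For unstabilized pairs there are numerical inf-sup tests, with both favourable [14] and unfavourable [20] outcomes. Small cuts are widely regarded as a source of instability and ill-conditioning [19]. Robustness of diagonal scaling is known for certain piecewise linear spaces [17, 21], and for higher-order bases in particular cut configurations [23]. To my knowledge, no cut-independent inf-sup condition on the physical domain has been proved for an unstabilized Stokes pair.

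### What is new

- **Theorem 1** proves such a condition for the Taylor–Hood family.
- **Theorem 2** gives optimal convergence of arbitrary order on curved domains in two and three dimensions. The method is the plain Galerkin method, without Nitsche terms.
- **Theorem 3** gives cut-independent conditioning and an optimal preconditioner.
- **Section 7** treats two fluids and shows that continuity of the pressure is essential.

The idea is the following. Let $\Omega=\{\phi<0\}$ and let $m$ be a vector field transversal to the boundary. Then
$$\int_\Omega q\,\operatorname{div}(\phi\,q\,m)=\frac12\int_\Omega q^2\operatorname{div}(\phi m),$$
and $\operatorname{div}(\phi m)$ is positive near the boundary. This Rellich-type identity does not depend on the size of a cut. If $\phi$ is piecewise linear and $q$ is continuous of degree $k$, then $\phi q$ is continuous of degree $k+1$, which is exactly the Taylor–Hood velocity degree.

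Several ingredients are borrowed. Imposing boundary conditions by a factor $\phi$ goes back to Kantorovich and underlies [7, 12]. Lemma 8 is Verfürth's argument [22], with edge functions as in [10]. The mesh deformation in Theorem 2 follows Lehrenfeld and Reusken [15, 16].

## 2. Setting and main results

**Mesh.** Fix $d\ge2$ and $k\ge1$. Consider a conforming, locally finite, shape-regular mesh of $\mathbb R^d$ whose closed cells are all simplices or all parallelotopes. Only cells near $\Omega$ matter. Put $h_T=\operatorname{diam}T$ and $h=\sup h_T\le1$. Quasi-uniformity is not assumed. We use freely that touching cells have comparable diameters and are bounded in number.

Let $S^j$ be the space of continuous piecewise $P_j$ functions (piecewise $Q_j$ on parallelotopes), with Lagrange interpolant $I_j$. Let $N_z$ be the nodal basis of $S^1$. Let $B_\alpha$ be the Bernstein basis of $S^k$, with domain points $x_\alpha$. The function $B_\alpha$ vanishes on every cell not containing $x_\alpha$.

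**Domain.** Let $\Omega=\{\phi<0\}$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $n$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, $\|\cdot\|_G$ for the norm of $L^2(G)$, and $\|\cdot\|_j$ for the norm of $H^j(\Omega)$. Assume that, for some $\Lambda\ge1$:

- **(H1)** $\phi$ is 1-Lipschitz on $\mathbb R^d$ and $\operatorname{diam}\Omega\le\Lambda$.
- **(H2)** There is a $\Lambda$-Lipschitz vector field $m$ with $|m|\le\Lambda$ and $m\cdot\nabla\phi\ge1$ a.e. on $\{-1/\Lambda<\phi<0\}$.
- **(H3)** Every $q\in L^2(\Omega)$ of mean zero equals $\operatorname{div}u$ for some $u\in H^1_0(\Omega)^d$ with $\|\nabla u\|\le\Lambda\|q\|$.

These hypotheses do not involve the mesh. Every bounded Lipschitz domain satisfies them with $\phi$ the signed distance. Indeed, the exterior cone condition gives $e\cdot\nabla\phi\ge c>0$ in a boundary chart with outward axis $e$, and a partition of unity produces $m$. Condition (H3) is Bogovskii's theorem [9].

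A cell is *active* if it meets $\Omega$. An active cell $T$ is a *boundary cell* if $\max_T\phi>-h_T$, and an *inner cell* otherwise. Thus $|\phi|\le2h_T$ on boundary cells, and these cells cover $\Gamma$.

**Spaces.** All finite element functions are restricted to $\Omega$. The pressure space is always the full space $Q=S^k|_\Omega$. We consider three velocity spaces.

- **(A) Discrete level set, no-slip condition.** Here $\phi\in S^1$ and
$$V=\{v\in(S^{k+1})^d:\ \text{for some } r\in(S^k)^d,\ v=\phi r\text{ on all boundary cells}\}.$$
- **(B) Exact $C^1$ domain, natural boundary condition.** Here $\phi\in C^1(\mathbb R^d)$ and $V=(S^{k+1})^d$.
- **(C) Exact Lipschitz domain, no-slip condition by weighting.** Here $\phi$ is arbitrary and $V=\phi\,(S^{k+1})^d$.

In cases (A) and (C), $V\subset H_0^1(\Omega)^d$.

Constants, including those hidden in $\lesssim$ and $\simeq$, depend only on $d$, $k$, $\Lambda$ and the shape regularity. In case (B) they may also depend on the fixed function $\phi$, and in Theorem 2 on the fixed smooth geometry. They never depend on $h$ or on the position of the mesh relative to $\Gamma$.

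**Theorem 1 (stability).** *In each of the cases (A), (B), (C) there are $h_0,\beta>0$ such that, for $h\le h_0$,*
$$\sup_{0\ne v\in V}\frac{(q,\operatorname{div}v)}{\|v\|_1}\ \ge\ \beta\,\|q\|\tag{1}$$
*for all $q\in Q$ of mean zero. In case (B), this holds for all $q\in Q$.*

In case (A), (1) holds a fortiori for the space of all Taylor–Hood velocities that vanish on $\Gamma$.

The choice of norms matters. If velocities were measured on whole active cells, as with a velocity ghost penalty, a pressure supported in a tiny cut would violate (1). The unfavourable tests in [20] use a pressure norm containing a boundary trace, so they do not conflict with (1).

Consider the Stokes problem $-\Delta u+\nabla p=f$, $\operatorname{div}u=0$, $u|_\Gamma=0$, and its Galerkin discretization
$$(\nabla u_h,\nabla v)-(p_h,\operatorname{div}v)=(f,v),\qquad(q,\operatorname{div}u_h)=0\tag{2}$$
for all $(v,q)\in V\times Q$. Both $p$ and $p_h$ are normalized to have mean zero. In cases (A) and (C), Theorem 1 and Brezzi's theorem [3] show that (2) is uniquely solvable and
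$$\|u-u_h\|_1+\|p-p_h\|\lesssim\inf_{v\in V}\|u-v\|_1+\inf_{q\in Q}\|p-q\|.\tag{3}$$
No additional regularity is needed. Case (B) and Korn's inequality give the same conclusion for the traction problem, modulo rigid motions.

**Theorem 2 (optimal order).** *Let $d\in\{2,3\}$ and let $\Omega=\{\Phi<0\}$ be connected. Assume that $\Phi$ is smooth, equals a positive constant outside a ball, satisfies $|\nabla\Phi|\le\frac12$, and has nonzero gradient on $\{\Phi=0\}$. Put $\phi=I_1\Phi$ and $\Omega_h=\{\phi<0\}$.*

*For small $h$, the map $\Psi_h$ defined in (10) takes $\Omega_h$ onto $\Omega$. Transport the spaces (A) from $\Omega_h$ to $\Omega$ by composition with $\Psi_h^{-1}$. Then (1) and (3) hold, and the solution of (2) satisfies*
$$h^{-1}\|u-u_h\|+\|u-u_h\|_1+\|p-p_h\|\lesssim h^{k+1}\big(\|u\|_{k+2}+\|p\|_{k+1}\big).$$

The space (A) has an explicit basis. Let $\mathcal A_b$ be the set of $\alpha$ with $x_\alpha$ in a boundary cell. Let $V^0\subset V$ consist of the fields vanishing on all boundary cells. This is the ordinary finite element space on the inner cells, with zero boundary values. Every $v\in V$ is uniquely of the form
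$$v=\sum_{\alpha\in\mathcal A_b}r_\alpha\,\phi B_\alpha+v^0,\qquad r_\alpha\in\mathbb R^d,\quad v^0\in V^0.\tag{4}$$

**Theorem 3 (conditioning).** *In case (A), for $q=\sum c_\alpha B_\alpha$ and $v$ as in (4),*
$$\|q\|^2\simeq\sum_\alpha c_\alpha^2\|B_\alpha\|^2,\qquad\|\nabla v\|^2\simeq\sum_{\alpha\in\mathcal A_b}|r_\alpha|^2\|\nabla(\phi B_\alpha)\|^2+\|\nabla v^0\|^2.\tag{5}$$
*Let $h\le h_0$ and assemble (2) in these bases, with the Lagrange basis in $V^0$. Disregard the zero eigenvalue due to constant pressures.*

1. *After symmetric scaling by the diagonals of the velocity stiffness and pressure mass matrices, the system has condition number $\lesssim h_{\min}^{-2}$. Here $h_{\min}$ is the least diameter of a whole active cell.*
2. *If the stiffness matrix of $V^0$ is used in place of its diagonal, the condition number is $\lesssim1$.*

*The same holds for the transported spaces of Theorem 2.*

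## 3. Inequalities that are uniform in the cut

**Lemma 4 (Hardy's inequality).** *For $v\in H_0^1(\Omega)$ we have $\|v/\phi\|\lesssim\|\nabla v\|$.*

*Proof.* For $v\in C_c^\infty(\Omega)$, integration by parts gives
$$\int_\Omega\frac{v^2}{\phi^2}\,m\cdot\nabla\phi=\int_\Omega\frac{\operatorname{div}(v^2m)}{\phi}\lesssim\|v\|_1\|v/\phi\|.$$
By (H2), the left side is at least $\|v/\phi\|^2-C\|v\|^2$. Poincaré's inequality and density finish the proof. ∎

**Lemma 5 (weighted inverse inequality).** *If $T$ is active and $|\phi|\le Mh_T$ on $T$, with $M\ge1$, then*
$$\|\phi\nabla q\|_{T\cap\Omega}\le C(M)\,\|q\|_{T\cap\Omega}\qquad(q\in S^k).$$

*Proof.* For $x\in T\cap\Omega$ put
$$T_x=x+\frac{|\phi(x)|}{2Mh_T}(T-x).$$
This is a homothetic copy of $T$, contained in $T$, of diameter $|\phi(x)|/(2M)$. By (H1), $T_x\subset\Omega$, and $\frac12|\phi(x)|\le|\phi(y)|\le\frac32|\phi(x)|$ for $y\in T_x$. The usual inverse inequality on $T_x$ gives
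$$|\phi(x)\nabla q(x)|^2\le C(M)\int_{T_x}\frac{q(y)^2}{|\phi(y)|^d}\,dy.$$
Integrate in $x$ and apply Fubini's theorem. For fixed $y$, the points $x$ with $y\in T_x$ lie within distance $|\phi(y)|$ of $y$, which cancels the weight. ∎

**Lemma 6 (stability of the Bernstein basis on cut cells).** *If $\phi\in S^1$, then for every cell $T$ and every $q=\sum c_\alpha B_\alpha$,*
$$\sum_\alpha c_\alpha^2\|B_\alpha\|_{T\cap\Omega}^2\le C(d,k)\,\|q\|^2_{T\cap\Omega}.$$

*Proof.* By affine invariance, let $T$ be the unit simplex or the unit cube. In both cases $T$ is a product of simplices. Let $\lambda_i$ run through the barycentric coordinates of all factors, and put $\pi(x)=\prod_i\lambda_i(x)$. On $T$, the nonzero $B_\alpha$ are positive multiples of the monomials $\lambda^\alpha$ that have degree $k$ in the coordinates of each factor.

Fix $x$ in the interior of $T$ with $\phi(x)<0$. In each factor discard one largest coordinate of $x$. The remaining $d$ coordinates, indexed by $J(x)$, are affine coordinates on $\mathbb R^d$. Define the box
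$$R(x)=\Big\{y:\ |\lambda_i(y)-\lambda_i(x)|\le\tfrac1{2d}\lambda_i(x)\ \text{ for } i\in J(x)\Big\}.$$
On $R(x)$, all coordinates, including the discarded ones, satisfy
$$\tfrac12\lambda_i(x)\le\lambda_i(y)\le\tfrac32\lambda_i(x).$$
Hence $R(x)\subset T$, and $|R(x)|\simeq\pi(x)\simeq\pi(y)$ for $y\in R(x)$.

*Step 1: each term is bounded by the maximum on the box.* For parameters $t_i\in[1,1+\frac1{2d}]$, define $y(t)$ by
$$\lambda_i(y(t))=\frac{t_i\lambda_i(x)}{\sum_jt_j\lambda_j(x)},$$
where $j$ runs through the factor containing $i$. Then $y(t)\in R(x)$. By homogeneity,
$$\sum_\alpha c_\alpha B_\alpha(x)\,t^\alpha=q(y(t))\prod_{\text{factors}}\Big(\sum_jt_j\lambda_j(x)\Big)^k.$$
The left side is a polynomial in $t$ of bounded degree, considered on a fixed cube. Its coefficients are controlled by its maximum there. Thus $|c_\alpha|B_\alpha(x)\lesssim\max_{R(x)}|q|$.

*Step 2: a fixed fraction of the box lies in $\Omega$.* The function $\phi$ is affine in each box coordinate separately, so its mean over $R(x)$ is $\phi(x)<0$. With $\phi^-=\max(-\phi,0)$, equivalence of norms gives
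$$\int_{R(x)}\phi^-\ge\frac12\int_{R(x)}|\phi|\gtrsim|R(x)|\max_{R(x)}|\phi|.$$
Therefore $|R(x)\cap\Omega|\gtrsim|R(x)|$.

*Step 3: integration.* We use the Remez inequality [4] in the following form. If $E\subset[0,1]^d$ has measure at least $c>0$, then $\max_{[0,1]^d}|q|\le C\|q\|_E$ for polynomials $q$, with $C$ depending only on $c$, $d$ and the degree. After rescaling $R(x)$, Steps 1 and 2 give
$$c_\alpha^2B_\alpha(x)^2\lesssim\int_{R(x)\cap\Omega}\frac{q(y)^2}{\pi(y)}\,dy.$$
For fixed $y$, the points $x$ with $y\in R(x)$ satisfy $0\le\lambda_i(x)\le2\lambda_i(y)$ for $i\in J(y)$. They form a set of measure $\lesssim\pi(y)$. Integrating over $x\in T\cap\Omega$ proves the lemma. ∎

In case (B), let $\omega$ be the largest oscillation of $\nabla\phi$ on an active cell. Then $\omega\to0$ as $h\to0$, uniformly over meshes. In cases (A) and (C), put $\omega=0$.

**Lemma 7.** *In case (B), let $z$ be a vertex of an active cell $T$ with $a:=\phi(z)-\omega h_T>0$. Then*
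$$a\,\|N_z\nabla q\|_{T\cap\Omega}\lesssim\|q\|_{T\cap\Omega}\qquad(q\in S^k).$$

*Proof.* Choose $y_0\in T\cap\Omega$, and note that $a\le h_T$. Let $y\in T$ satisfy $|y-y_0|\le a$. Then $\phi(y)<a$, so the mean value theorem gives
$$\nabla\phi\cdot(y-z)\le\phi(y)-\phi(z)+\omega h_T<0\quad\text{on }T.$$

For $0\le t\le1$ put $F_t(x)=x+tN_z(x)(y-z)$. This point is obtained from the convex combination $x=\sum_{z'}N_{z'}(x)z'$ by moving $z$ towards $y$. Hence $F_t(T)\subset T$. Also $\phi\circ F_t\le\phi$, so $F_t$ maps $T\cap\Omega$ into itself.

For $t\le t_0$, with $t_0>0$ depending only on shape regularity, $F_t$ is injective and has Jacobian at least $\frac12$. Thus
$$\|q\circ F_t\|_{T\cap\Omega}\le\sqrt2\,\|q\|_{T\cap\Omega}.$$
Now $q\circ F_t$ is a polynomial in $t$ of degree at most $dk$. Its derivative at $0$ is a fixed linear combination of its values at $dk+1$ points of $[0,t_0]$. Consequently,
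$$\|N_z\,(y-z)\cdot\nabla q\|_{T\cap\Omega}\lesssim\|q\|_{T\cap\Omega}.$$

Apply this with $y=y_0+(a/h_T)(z'-y_0)$ for each vertex $z'$ of $T$, and take differences. This bounds $(a/h_T)N_z(z'-z'')\cdot\nabla q$ for all vertices $z',z''$. Shape regularity gives the claim. ∎

## 4. Proof of Theorem 1

Fix $q\in Q$ and denote the left side of (1) by $|q|_*$. Clearly $|q|_*\lesssim\|q\|$.

Call an active cell *near* if it meets a boundary cell, and *deep* otherwise. Every cell touching a deep cell is inner. Let $D$ be the open set obtained by removing the near cells from $\Omega$. Then $\overline D\subset\Omega$. Put
$$X=\{v\in H^1(\Omega)^d:\ v=0\text{ a.e. on }\Omega\setminus D\}.$$

Let $\zeta\in S^1$ equal $1$ at the vertices of near cells and $0$ at all other vertices. Let $\mathcal T_\zeta$ be the set of active cells on which $\zeta\not\equiv0$, and let $\Omega_\zeta$ be the part of $\Omega$ that they cover. Then
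$$\zeta=1\text{ on }\Omega\setminus D,\qquad|\phi|\lesssim h_T\ \text{ and }\ |\nabla\zeta|\lesssim h_T^{-1}\ \text{ on }T\in\mathcal T_\zeta.\tag{6}$$

### 4.1 The interior

**Lemma 8.** *For $v\in X$ we have $|(q,\operatorname{div}v)|\lesssim|q|_*\|\nabla v\|$.*

*Proof.* Write $\operatorname{st}(z)$ and $\operatorname{st}(E)$ for the union of the cells containing a vertex $z$ or an edge $E$. For a vertex $z$ of a deep cell, put $\rho_z=1$ in cases (A) and (B), and $\rho_z=\phi/\phi(z)$ in case (C). Every cell $T\subset\operatorname{st}(z)$ is inner, so on $T$ we have
$$\tfrac12\le\rho_z\le2,\qquad|\nabla\rho_z|\le|\phi(z)|^{-1}\le h_T^{-1}.$$

Let $E=[z,z']$ be an edge of a deep cell. Put $t_E=z'-z$ and $\rho_E=\rho_z$, and let $b_E$ be the edge bubble supported in $\operatorname{st}(E)$. On simplices, $b_E=N_zN_{z'}$. On the unit cube with $E$ on the first axis, $b_E=x_1(1-x_1)\prod_{i\ge2}(1-x_i)$.

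The derivative $t_E\cdot\nabla q$ is continuous across faces containing $E$, so $b_E\,t_E\cdot\nabla q\in S^{k+1}$. This function vanishes on boundary cells. Hence
$$v_q=-\sum_E\rho_Eb_E\,(t_E\cdot\nabla q)\,t_E\in V.$$
Put $\Theta^2=\sum_E\|t_E\cdot\nabla q\|^2_{\operatorname{st}(E)}$. Integration by parts and scaling on whole cells give $(q,\operatorname{div}v_q)\gtrsim\Theta^2$ and $\|v_q\|_1\lesssim\Theta$. Therefore
$$\sum_{T\text{ deep}}h_T^2\|\nabla q\|_T^2\lesssim\Theta^2\lesssim|q|_*^2.\tag{7}$$

Given $v\in X$, let $\bar v_z$ be its mean over $\operatorname{st}(z)$, and set
$$v_h=\sum_{z\in D}\rho_z\bar v_zN_z\in V\cap X.$$
A vertex of a deep cell that is omitted from this sum belongs to a whole cell on which $v=0$. The standard Clément estimates therefore apply and give
$$\sum_{T\text{ deep}}h_T^{-2}\|v-v_h\|_T^2+\|v_h\|_1^2\lesssim\|\nabla v\|^2+\|v/\phi\|^2\lesssim\|\nabla v\|^2.$$
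The term $\|v/\phi\|$ occurs only in case (C). It comes from $h_T^{-1}|\rho_z-1|+|\nabla\rho_z|\lesssim|\phi|^{-1}$, and is bounded by Lemma 4.

Finally, $(q,\operatorname{div}v)=(q,\operatorname{div}v_h)-(\nabla q,v-v_h)$. Now apply (7). ∎

The next lemma is the classical splitting of a pressure into a harmonic part and a remainder. It allows us to treat graded meshes.

**Lemma 9.** *On $D$ we can write $q=q^*+e$, where $q^*$ is harmonic, $\|q^*\|_D\le\|q\|$ and $\|e\|_D\lesssim|q|_*$. Extend $q^*$ and $e$ by zero. If $\sigma$ is Lipschitz on $\overline\Omega$ and vanishes on $\Omega\setminus D$, then $\sigma q^*\in H^1_0(D)$ and*
$$\|\nabla(\sigma q^*)\|\le\|\nabla\sigma\|_{L^\infty(\Omega)}\|q\|.$$

*Proof.* Let $e$ be the $L^2(D)$-projection of $q$ onto the closure of $\Delta C_c^\infty(D)$. By Weyl's lemma, $q^*=q-e$ is harmonic. For $\chi\in C_c^\infty(D)$, Lemma 8 with $v=\nabla\chi$ gives
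$$|(q,\Delta\chi)|\lesssim|q|_*\|\nabla^2\chi\|=|q|_*\|\Delta\chi\|.$$
Hence $\|e\|_D\lesssim|q|_*$.

If $\sigma$ has compact support in $D$, testing $\Delta q^*=0$ with $\sigma^2q^*$ gives $\|\nabla(\sigma q^*)\|=\|q^*\nabla\sigma\|$. In general, apply this to $\operatorname{sign}(\sigma)(|\sigma|-t)^+$ and pass to the weak limit as $t\downarrow0$. ∎

### 4.2 The boundary multiplier

**Lemma 10.** *For small $h$ there is a Lipschitz function $\psi$ with the following properties.*

1. *On each active cell, $|\nabla\psi|\lesssim1$ and $|\psi-\phi|\le h_T$. Moreover, $m\cdot\nabla\psi\ge\frac12$ a.e. on $\{-1/\Lambda<\phi<0\}$.*
2. *$\int_\Gamma\psi\,q^2\,m\cdot n\ge-C\omega\|q\|^2$.*
3. *There is a decomposition $\psi q=\sum_jg_j$ on $\Omega$ with $g_j\mathbb R^d\subset V$. Each $g_j$ is associated with a point $x_j$ and vanishes on cells not containing $x_j$. Each cell contains boundedly many $x_j$, and*
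$$\|\nabla g_j\|_{T\cap\Omega}+h_T^{-1}\|g_j\|_{T\cap\Omega}\lesssim\|q\|_{T\cap\Omega}\qquad(T\in\mathcal T_\zeta).$$

*Proof.* In cases (A) and (C) take $\psi=\phi$. Properties 1 and 2 are immediate.

In case (A), write $q=\sum c_\alpha B_\alpha$ and take $g_\alpha=c_\alpha\phi B_\alpha$, with points $x_\alpha$. By (6) and Lemma 5, the left side of the estimate in property 3 is $\lesssim|c_\alpha|\|B_\alpha\|_{T\cap\Omega}$. Lemma 6 bounds this by $C\|q\|_{T\cap\Omega}$.

In case (C), take $g_z=\phi N_zq$, indexed by vertices. Property 3 follows from (6) and Lemma 5.

In case (B), let $h_z$ be the largest diameter of a cell containing $z$. For $\varepsilon\in(0,1)$, define $\psi\in S^1$ by
$$\psi(z)=\big(\phi(z)-\omega h_z\big)^+-\big(-\phi(z)-\varepsilon h_z\big)^+.$$
If $\omega\le\varepsilon$, then $|\psi(z)-\phi(z)|\le\varepsilon h_z$ and $\psi(z)\ge\phi(z)-\omega h_z$. On active cells we also have
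$$|I_1\phi-\phi|+h_T|\nabla(I_1\phi-\phi)|\lesssim\omega h_T.$$
Thus, with $C$ independent of $\varepsilon$,
$$|\psi-\phi|+h_T|\nabla(\psi-\phi)|\le C\varepsilon h_T,\qquad\psi\ge\phi-C\omega h_T.$$
Fix $\varepsilon$ so small that property 1 follows. Then take $h$ so small that $\omega\le\varepsilon$.

Call an active cell *thick* if $\psi(z)<0$ at one of its vertices $z$. In that case $z+\varepsilon(T-z)\subset\Omega$, and so
$$\|q\|_{L^\infty(T)}+h_T\|\nabla q\|_{L^\infty(T)}\lesssim h_T^{-d/2}\|q\|_{T\cap\Omega}.\tag{8}$$
By (H2) and continuity, $0<m\cdot n\le\Lambda$ on $\Gamma$. On active cells that are not thick, $\psi\ge0$. On thick cells, use $\psi\ge-C\omega h_T$ on $\Gamma\cap T$, the bound $|\Gamma\cap T|\lesssim h_T^{d-1}$, and (8). Summation gives property 2.

For property 3 take $g_z=\psi(z)N_zq$. On $T\in\mathcal T_\zeta$ we have $|\psi(z)|\lesssim h_T$, so only the term $\psi(z)N_z\nabla q$ needs an argument. It is bounded by Lemma 7 if $\psi(z)>0$, and by (8) if $\psi(z)<0$. ∎

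**Proposition 11 (control of the pressure near the boundary).** *For small $h$,*
$$\|q\|^2_{\Omega_\zeta}\lesssim|q|_*\|q\|+(h+\omega)\|q\|^2.$$

*Proof.* By (6), we can choose $s=C_0h$ such that $|\psi|<s$ on all cells of $\mathcal T_\zeta$. Set
$$w=m\max(\psi,-s),\qquad\Sigma=\{x\in\Omega:\psi(x)>-s\}\supset\Omega_\zeta.$$
For small $h$, $\phi>-1/\Lambda$ on $\Sigma$. Also $|\max(\psi,-s)|\lesssim h$ on $\Omega$. Property 1 gives
$$\operatorname{div}w\ge\tfrac12\mathbf 1_\Sigma-Ch\quad\text{a.e. in }\Omega.$$

Put
$$\tilde q=q-(1-\zeta)e=\zeta q+(1-\zeta)q^*.$$
By Lemma 9, $\tilde q\in H^1(\Omega)$, $\|\tilde q\|\lesssim\|q\|$, and $\tilde q=q$ near $\Gamma$. Integration by parts and property 2 yield
$$\begin{aligned}(\tilde q,\operatorname{div}(w\tilde q))&=\frac12\int_\Omega\tilde q^2\operatorname{div}w+\frac12\int_\Gamma\psi q^2\,m\cdot n\\&\ge\frac14\|\tilde q\|_\Sigma^2-C(h+\omega)\|q\|^2.\end{aligned}\tag{9}$$

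To bound the left side from above, note that $\zeta w=\zeta\psi m$ on $\Omega$. Property 3 therefore gives $w\tilde q=v_1+v_2+v_3$, where
$$\begin{aligned}v_1&=\sum_j\zeta(x_j)\,m(x_j)\,g_j,\\v_2&=\sum_j\zeta(x_j)\,\big(m-m(x_j)\big)\,g_j,\\v_3&=m\sum_j\big(\zeta-\zeta(x_j)\big)g_j+(1-\zeta)w\,q^*.\end{aligned}$$
All three sums vanish on active cells outside $\mathcal T_\zeta$. We estimate the fields using property 3.

- The field $v_1$ belongs to $V$, and $\|v_1\|_1\lesssim\|q\|$.
- Since $m$ is Lipschitz, $\|v_2\|_1\lesssim h\|q\|$.
- The field $v_3$ vanishes on near cells. We have $|\nabla((1-\zeta)w)|\lesssim1$, because $|w|\lesssim h_T$ wherever $\nabla\zeta\ne0$. Lemma 9 and (6) then give $v_3\in X$ and $\|\nabla v_3\|\lesssim\|q\|$.

Use the definition of $|q|_*$ for $v_1$, Cauchy–Schwarz for $v_2$, and Lemma 8 for $v_3$. Together with $\|e\|\lesssim|q|_*$, this gives
$$\begin{aligned}(\tilde q,\operatorname{div}(w\tilde q))&=(q,\operatorname{div}(v_1+v_2+v_3))-((1-\zeta)e,\operatorname{div}(w\tilde q))\\&\lesssim|q|_*\|q\|+h\|q\|^2.\end{aligned}$$
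Combine this with (9) and $\|q\|_{\Omega_\zeta}\le\|\tilde q\|_\Sigma+\|e\|$. ∎

### 4.3 End of the proof

Write $q=q_0+c$, where $c$ is the mean of $q$. In cases (A) and (C), $c=0$ by assumption. In case (B), testing with $v(x)=\pm(x-x_0)$, $x_0\in\Omega$, gives $\|c\|\lesssim|q|_*$.

By (H3), choose $u\in H_0^1(\Omega)^d$ with $\operatorname{div}u=q_0$ and $\|\nabla u\|\lesssim\|q_0\|$. By (6) and Lemma 4, $\|\nabla(\zeta u)\|\lesssim\|\nabla u\|$. Also $(1-\zeta)u\in X$. Lemma 8 now gives
$$\|q_0\|^2=(q,\operatorname{div}(\zeta u))+(q,\operatorname{div}((1-\zeta)u))\lesssim\big(\|q\|_{\Omega_\zeta}+|q|_*\big)\|q_0\|.$$
By Proposition 11,
$$\|q\|^2\lesssim|q|_*\|q\|+(h+\omega)\|q\|^2.$$
For small $h$ the last term can be absorbed. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

**The map.** The implicit function theorem provides a smooth function $t(x,\tau)$, for $x$ near $\Gamma$ and small $\tau$, such that
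$$t(x,0)=0,\qquad\Phi\big(x+t(x,\tau)\nabla\Phi(x)\big)=\Phi(x)+\tau.$$
Fix a smooth cutoff $\chi$ supported in this neighbourhood of $\Gamma$ and equal to $1$ on a smaller neighbourhood $U$. Define
$$\Psi_h(x)=x+\chi(x)\,t\big(x,\phi(x)-\Phi(x)\big)\nabla\Phi(x).\tag{10}$$
Evaluating this map requires solving one scalar equation.

We have $|\phi-\Phi|\lesssim h^2$ and $|\nabla(\phi-\Phi)|\lesssim h$, and all cellwise derivatives of $\phi$ are uniformly bounded. Hence
$$|\Psi_h-\mathrm{id}|\lesssim h^2,\qquad|\nabla\Psi_h-I|\lesssim h,$$
and the cellwise derivatives of $\Psi_h$ up to order $k+2$ are uniformly bounded. In particular, $\Psi_h$ is a bi-Lipschitz bijection of $\mathbb R^d$ for small $h$.

On $U$ we have $\Phi\circ\Psi_h=\phi$. Outside $U$, the function $|\Phi|$ is bounded below, so $\Phi\circ\Psi_h$ and $\phi$ have the same sign. Thus $\Psi_h(\Omega_h)=\Omega$.

**Stability.** Write $\hat f=f\circ\Psi_h$. Composition changes $L^2$ and $H^1$ norms by factors $1+O(h)$, and
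$$\Big|\int_\Omega q\operatorname{div}v-\int_{\Omega_h}\hat q\operatorname{div}\hat v\Big|\lesssim h\|q\|\|\nabla v\|.$$
For $v\in H^1_0(\Omega)^d$, neither integral changes if a constant is added to $q$. Inf-sup constants modulo constant pressures therefore change by $O(h)$ under transport; compare [2].

Applied to the continuous spaces, this proves (H3) for $\Omega_h$, uniformly in small $h$. Condition (H1) is clear. For (H2), take $m=2\nabla\Phi/|\nabla\Phi|^2$ near $\Gamma$ and cut it off smoothly. Since $m\cdot\nabla\phi\ge1$ on both sides of $\partial\Omega_h$, that boundary is locally a Lipschitz graph.

Theorem 1(A) thus applies on $\Omega_h$. Transporting it to $\Omega$ gives (1), and hence (3).

**Approximation.** Let $\ell\in\{1,k+1\}$ and $u\in(H^{\ell+1}\cap H^1_0)(\Omega)^d$. Extend $u$ boundedly to $H^{\ell+1}(\mathbb R^d)^d$. Then $g=u/\Phi$ satisfies
$$\|g\|_{H^\ell(\mathbb R^d)}\lesssim\|u\|_{\ell+1}.$$
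To see this, localize and use coordinates in which $\Phi=x_d$. There $g(x)=\int_0^1\partial_du(x',tx_d)\,dt$, and the bound follows from Minkowski's inequality and $\int_0^1t^{-1/2}dt<\infty$.

For small $h$ all boundary cells lie in $U$, so $\hat u=\phi\hat g$ on them. Let $r=I_k\hat g$ if $\ell=k+1$, and let $r$ be the Clément interpolant of $\hat g$ if $\ell=1$. Since $d\le3$, standard interpolation estimates and the chain rule give
$$\sum_{T\text{ active}}\Big(\|\hat g-r\|_T^2+h_T^{-2}\|\hat u-I_{k+1}\hat u\|_T^2+\|\nabla(\hat u-I_{k+1}\hat u)\|_T^2\Big)\lesssim h^{2\ell}\|u\|_{\ell+1}^2.$$

Define $\hat v\in(S^{k+1})^d$ to have the values of $\phi r$ at the Lagrange nodes of boundary cells, and the values of $\hat u$ at all other nodes. Since $\phi r\in(S^{k+1})^d$, we have $\hat v=\phi r$ on boundary cells. So $\hat v$ belongs to the space (A). Scaling and $|\phi|\le2h_T$ give
$$\begin{aligned}\|\hat v-I_{k+1}\hat u\|_{H^1(\Omega_h)}^2&\lesssim\sum_{T\text{ boundary}}h_T^{-2}\|\phi r-I_{k+1}\hat u\|_T^2\\&\lesssim\sum_{T\text{ boundary}}\Big(\|r-\hat g\|_T^2+h_T^{-2}\|\hat u-I_{k+1}\hat u\|_T^2\Big).\end{aligned}$$
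Hence $v=\hat v\circ\Psi_h^{-1}$ satisfies $\|u-v\|_1\lesssim h^\ell\|u\|_{\ell+1}$. Approximating an extension of $p$ in the same way as $g$ gives a pressure error $\lesssim h^\ell\|p\|_\ell$.

The case $\ell=k+1$ and (3) prove the $H^1\times L^2$ estimate. The method is conforming, and the Stokes problem on a smooth domain is $H^2\times H^1$ regular [9]. The Aubin–Nitsche argument, using the case $\ell=1$, therefore gives the $L^2$ velocity estimate. ∎

## 6. Proof of Theorem 3

The first equivalence in (5) follows from Lemma 6 and finite overlap. Finite overlap also gives the upper bound for $\|\nabla v\|^2$ in the second.

For the lower bound, let $\Omega_b$ be the part of $\Omega$ covered by boundary cells, and let $\alpha\in\mathcal A_b$. On each cell containing $x_\alpha$ we have $|\phi|\lesssim h_T$. Lemma 5 gives
$$\|\nabla(\phi B_\alpha)\|\lesssim\|B_\alpha\|.$$

We claim that $\|B_\alpha\|\lesssim\|B_\alpha\|_{\Omega_b}$. This is trivial unless $x_\alpha$ lies in an inner cell $T'$. In that case $\phi(x_\alpha)\le-h_{T'}$. For a boundary cell $T$ containing $x_\alpha$, the set $T\cap\Omega$ then contains a homothetic copy of $T$ with ratio $\gtrsim1$. Thus $\|B_\alpha\|^2_{T\cap\Omega}\gtrsim h_T^d\gtrsim\|B_\alpha\|^2$, proving the claim.

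On $\Omega_b$ we have $\sum r_\alpha B_\alpha=v/\phi$. Lemmas 6 and 4 yield
$$\sum_{\alpha\in\mathcal A_b}|r_\alpha|^2\|\nabla(\phi B_\alpha)\|^2\lesssim\sum_{\alpha\in\mathcal A_b}|r_\alpha|^2\|B_\alpha\|^2_{\Omega_b}\lesssim\|v/\phi\|^2\lesssim\|\nabla v\|^2.$$
The triangle inequality and finite overlap then bound $\|\nabla v^0\|$. This proves (5).

Let $\mathbf K$ be the symmetric saddle-point matrix. Let $\mathbf P$ be block diagonal, with the velocity stiffness and pressure mass matrices as blocks. By Theorem 1 and Brezzi's theorem, $\mathbf P^{-1/2}\mathbf K\mathbf P^{-1/2}$ has a one-dimensional kernel, and its other eigenvalues have modulus $\simeq1$.

Let $\mathbf P_1$ and $\mathbf P_2$ be the preconditioners in parts 1 and 2. By (5), $\mathbf P\simeq\mathbf P_2$ as quadratic forms. Scaling and Poincaré's inequality in $V^0$, whose cells are uncut, give
$$h_{\min}^2\mathbf P_1\lesssim\mathbf P_2\lesssim\mathbf P_1.$$
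The min–max principle gives both condition number bounds. Transport by $\Psi_h$ preserves all these norm equivalences. ∎

## 7. Two fluids, and discontinuous pressures

Let $\Omega_1,\Omega_2$ be disjoint domains of type (A) on the same mesh, sharing an interface. Let $\Omega$ be the interior of $\overline{\Omega_1\cup\Omega_2}$, and let the viscosity $\nu$ equal a constant $\nu_i>0$ on $\Omega_i$. Define
$$W=\{v\in H_0^1(\Omega)^d:\ v|_{\Omega_i}\in(S^{k+1})^d|_{\Omega_i},\ i=1,2\}.$$
These velocities are continuous and may have a kink at the interface. Assume that some $z\in W$ satisfies $\int_{\Omega_1}\operatorname{div}z=1$ and $\|\nabla z\|\le\Lambda$. For a resolved interface, such a field is obtained by interpolating and normalizing a fixed smooth field that crosses it.

**Corollary 12.** *For $h\le h_0$ and every $q$ with $q|_{\Omega_i}\in S^k|_{\Omega_i}$, $i=1,2$,*
$$\inf_{c\in\mathbb R}\|\nu^{-1/2}(q-c)\|\lesssim\sup_{0\ne v\in W}\frac{(q,\operatorname{div}v)}{\|\nu^{1/2}\nabla v\|},$$
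*uniformly in the cuts and in $\nu_1,\nu_2$.*

*Proof.* Call the right side $L$, assume $\nu_1\ge\nu_2$, and let $c_i$ be the mean of $q$ on $\Omega_i$. The velocities (A) on $\Omega_i$, extended by zero, belong to $W$. Theorem 1 gives $\|q-c_i\|_{\Omega_i}\lesssim\nu_i^{1/2}L$. Next,
$$c_1-c_2=(q,\operatorname{div}z)-\sum_i\int_{\Omega_i}(q-c_i)\operatorname{div}z,$$
so $|c_1-c_2|\lesssim\nu_1^{1/2}L$. Take $c=c_2$. ∎

Finally, Theorem 1(A) has no analogue for discontinuous pressures, whatever the velocity degree.

**Proposition 13.** *Fix a simplicial mesh, a degree $j$, and $\phi_0\in S^1$ that equals a positive constant outside a bounded set. Suppose $\phi_0$ vanishes at a vertex $z$ but at none of its neighbours. Let $K$ be the union of the cells containing $z$ on which $\phi_0\ge0$. Assume that $K$ is nonempty and does not include all cells containing $z$.*

*On $\Omega=\{\phi_0<\varepsilon\}$, take any velocity space contained in $(S^j)^d|_\Omega\cap H^1_0(\Omega)^d$, and any pressure space containing the piecewise constants. Then the inf-sup constant is $O(\varepsilon^{d/2})$ as $\varepsilon\downarrow0$.*

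*Proof.* Constants here may depend on the mesh, $j$ and $\phi_0$. Let $q=\mathbf 1_K$. The set $K\cap\Omega$ is a union of corner simplices of size $\simeq\varepsilon$, so $\inf_c\|q-c\|\simeq\varepsilon^{d/2}$.

The quantity $(q,\operatorname{div}v)$ is the flux of $v$ through $\partial K\cap\Omega$, a set of area $\lesssim\varepsilon^{d-1}$. Each facet involved belongs to a neighbouring cell $T$ having a vertex at which $\phi_0<0$. Thus $T\cap\Omega$ contains a fixed ball, and $\|\nabla v\|_{L^\infty(T)}\lesssim\|\nabla v\|$.

Since $v=0$ on $\Gamma$, we have $|v|\lesssim\varepsilon\|\nabla v\|$ on the part of that facet inside $\Omega$. Hence $|(q,\operatorname{div}v)|\lesssim\varepsilon^d\|\nabla v\|$. ∎

This already happens at a straight piece of boundary. Take an equilateral triangulation with one family of vertical edges, and $\phi_0=x_2$ near $z=0$. The proposition applies to the Scott–Vogelius pairs and to all discontinuous-pressure pairs considered in [10].

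**Scope.** Integrals are assumed exact, and the constants depend on the polynomial degree. As in the fitted Taylor–Hood method, the discrete velocity is only weakly divergence-free. Conditioning is proved for case (A) and its mapped version only. Whether case (B) extends to all Lipschitz domains is left open.

## References

1. S. Badia, A. F. Martín, F. Verdugo, *Mixed aggregated finite element methods for the unfitted discretization of the Stokes problem*, SIAM J. Sci. Comput. 40 (2018).
2. C. Bernardi, M. Costabel, M. Dauge, V. Girault, *Continuity properties of the inf-sup constant for the divergence*, SIAM J. Math. Anal. 48 (2016).
3. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
4. Yu. A. Brudnyi, M. I. Ganzburg, *On an extremal problem for polynomials in n variables*, Math. USSR Izv. 7 (1973).
5. E. H. van Brummelen, M. G. Larson, C. V. Verhoosel, H. M. Verhelst, *Skeleton-stabilized CutIGA for the Stokes problem*, arXiv:2611.36607.
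6. E. Burman, P. Hansbo, *Fictitious domain methods using cut elements: III. A stabilized Nitsche method for Stokes' problem*, ESAIM M2AN 48 (2014).
7. M. Duprez, V. Lleras, A. Lozinski, *φ-FEM: an optimally convergent and easily implementable immersed boundary method for particulate flows and Stokes equations*, ESAIM M2AN 57 (2023).
8. M. Fournié, A. Lozinski, *Stability and optimal convergence of unfitted extended finite element methods with Lagrange multipliers for the Stokes equations*, arXiv:1710.07935.
9. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
10. J. Guzmán, M. Olshanskii, *Inf-sup stability of geometrically unfitted Stokes finite elements*, Math. Comp. 87 (2018), 2091–2112.
11. P. Hansbo, M. G. Larson, S. Zahedi, *A cut finite element method for a Stokes interface problem*, Appl. Numer. Math. 85 (2014).
12. K. Höllig, U. Reif, J. Wipper, *Weighted extended B-spline approximation of Dirichlet problems*, SIAM J. Numer. Anal. 39 (2001).
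13. M. Kirchhart, S. Gross, A. Reusken, *Analysis of an XFEM discretization for Stokes interface problems*, SIAM J. Sci. Comput. 38 (2016).
14. G. Legrain, N. Moës, A. Huerta, *Stability of incompressible formulations enriched with X-FEM*, Comput. Methods Appl. Mech. Engrg. 197 (2008).
15. C. Lehrenfeld, *High order unfitted finite element methods on level set domains using isoparametric mappings*, Comput. Methods Appl. Mech. Engrg. 300 (2016).
16. C. Lehrenfeld, A. Reusken, *Analysis of a high-order unfitted finite element method for elliptic interface problems*, IMA J. Numer. Anal. 38 (2018).
17. C. Lehrenfeld, A. Reusken, *Optimal preconditioners for Nitsche-XFEM discretizations of interface problems*, Numer. Math. 135 (2017).
18. M. Neilan, M. Olshanskii, H. von Wahl, *An unfitted divergence-free higher order finite element method for the Stokes problem*, arXiv:2512.12050.
19. F. de Prenter, C. Verhoosel, H. van Brummelen, M. Larson, S. Badia, *Stability and conditioning of immersed finite element methods: analysis and remedies*, arXiv:2208.08538.
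20. R. Puppi, *Isogeometric discretizations of the Stokes problem on trimmed geometries*, arXiv:2012.15582.
21. A. Reusken, *Analysis of an extended pressure finite element space for two-phase incompressible flows*, Comput. Vis. Sci. 11 (2008).
22. R. Verfürth, *Error estimates for a mixed finite element approximation of the Stokes equations*, RAIRO Anal. Numér. 18 (1984).
23. Y. Voet, M. Möller, P. Antolin, C. Vuik, *Deflation-based preconditioning for immersed finite element methods and immersogeometric analysis*, arXiv:2604.12848.
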